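\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{conclusion}{Conclusion}
\newtheorem{condition}{Condition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\NP}{\mathcal{NP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The Lonely Runner Problem is $\NP$-Hard to Approximate within $n^{1-\eps}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines how well the gap of loneliness, the quantity at the center of the lonely runner conjecture, can be approximated in polynomial time. For $n$ integer speeds the gap lies between $1/(2n)$ and $1/2$, so the ratio $n$ is trivial. We prove that its exponent cannot be improved unless $\mathcal{P}=\NP$: for every $\eps>0$ it is $\NP$-hard to distinguish a gap of at least $1/2-\eps$ from a gap of at most $n^{-1+\eps}$. When at least $n^{\eps}$ runners may be ignored, we determine the best ratio up to a factor arbitrarily close to $2$.
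\end{abstract}

\section{Introduction}

Suppose that $n$ runners leave a common origin on a circular track of unit length, each at its own constant speed. The Lonely Runner Problem (LRP) asks for a time at which all of them are as far from the origin as possible. For a set of speeds $V$, the largest distance that they can all keep at once is called the gap of loneliness and is denoted by $\kappa(V)$. The problem arose in Diophantine approximation \cite{W68} and in view obstruction \cite{C73}, and it is also connected to nowhere-zero flows \cite{BGGST} and to the coloring of distance graphs \cite{PS}. The lonely runner conjecture asserts that $\kappa(V)\geq 1/(n+1)$, a value attained by $V=\{1,\ldots,n\}$. The conjecture concerns the worst set of speeds. Our question is how much an efficient algorithm can learn about the gap of a given set.

Several versions of LRP should be kept apart.

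\begin{itemize}
\item Starting points: The runners may start together, or at arbitrary positions as in the shifted problem. Our runners start together, so our hardness results cover both versions.

\item Encoding of the speeds: Speeds written in unary allow the gap to be computed exactly in polynomial time. We consider distinct positive integers written in binary.

\item Invisible runners: One may be allowed to ignore $s$ runners of one's choice. The classical problem has $s=0$. We treat both this case and the case of large $s$.
\end{itemize}

We show that for every fixed $\eps>0$ it is $\NP$-hard to distinguish between the following two situations. In the first, there is a time at which every runner is within $\eps$ of the point opposite the origin. In the second, at \emph{every} time and for \emph{every} $\delta\in[n^{-1+\eps},1/2]$, at least $(1-\eps)\delta n$ runners are within $\delta$ of the origin. At these scales the second situation matches the crowding of the conjectured extremal set $\{1,\ldots,n\}$, for which the pigeonhole principle gives $\delta n-1$ runners. It follows that the gap cannot be approximated within $n^{1-\eps}$ unless $\mathcal{P}=\NP$. The reduction is deterministic and uses no unproved hypothesis.

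\subsection{Literature review}

Perarnau and Serra \cite{PS} survey the problem up to 2024. To our knowledge, no hardness of approximation result for the gap has been published, and no ratio $o(n)$ is known.

\textbf{Bounds on the gap.} Wills \cite{W68} proved that $\kappa(V)\geq 1/(2n)$. Tao \cite{T18} and Bedert \cite{B25}, among others, improved this bound by lower order terms. The conjecture was proved for $n=6$ by Barajas and Serra \cite{BS08}. Computer-assisted proofs, beginning with Rosenfeld \cite{R25} and continuing in \cite{ST26,A26}, now reach $n=14$. Kravitz \cite{K19} studied the values that the gap can take near $1/(n+1)$. Czerwi\'{n}ski and Grytczuk \cite{CG08} showed that one can always ignore $s$ runners so that the others have a gap of at least $(s+1)/(2n)$.

\textbf{Algorithms.} The gap is attained at a time whose denominator is a sum of two speeds \cite{H77,CG08}. Checking all such times takes time polynomial in $n$ and $\max V$ (see \cite[Section 3.1]{PS}), which is exponential in the binary input length. A gap of exactly $1/2$ is easy to recognize, since it occurs precisely when all speeds are odd after division by their greatest common divisor \cite{K19}. Hence the value $1/2-\eps$ in our result cannot be replaced by $1/2$.

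\textbf{Hardness of related problems.} In simultaneous Diophantine approximation one wants all multiples to be close to integers rather than far from them. Lagarias \cite{L85} proved that problem $\NP$-hard, and hardness of approximation for it has been obtained from lattice problems (see \cite{M20}). For LRP, the natural first attempt is to encode graph coloring with one speed per edge. Such an encoding cannot separate gaps by more than $O(\sqrt{n})$, because a graph with $n$ edges is $O(\sqrt{n})$-colorable. We therefore need a construction in which about $1/\delta$ speeds per constraint, rather than $1/\delta^{2}$, bring the gap down to $\delta$.

\textbf{Techniques.} We reduce from Label Cover \cite{ALMSS,AS,Raz}. Writing its constraints as linear equations goes back to Arora et al.\ \cite{ABSS}, and imposing them by restriction to a real subspace is a form of folding, as in Khot and Saket \cite{KS}. Our Fourier analysis follows H\aa stad \cite{Ha01} in using parity to rule out the empty list of labels and noise to rule out long lists. Coprime periods let one time axis carry many independent variables. This device appears in Stockmeyer and Meyer \cite{SM} and, for periodic scheduling, in Cohen and Yedidsion \cite{CY}. We remove randomness with the pessimistic estimators of Raghavan \cite{Rag}. The new ingredient is a distribution on speeds whose analysis remains accurate, in relative terms, at polynomially small distances.

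Section \ref{sec:model} fixes the notation. Section \ref{sec:hard} contains the reduction and its analysis. Section \ref{sec:invisible} treats invisible runners and gives the matching algorithm, and Section \ref{sec:summary} lists the questions that remain.

\section{\label{sec:model}Model Formulation}

An instance of LRP is a finite set of positive integers written in binary. The notation is as follows:
\begin{eqnarray*}
&&V-\text{the set of speeds, with } n=|V|,\\
&&\|y\|-\text{the distance from the real number } y \text{ to the nearest integer},\\
&&X(t,\delta)-\text{the number of speeds } v\in V \text{ with } \|tv\|\leq\delta,\\
&&[L]-\text{the set } \{1,\ldots,L\},\\
&&\chi(\theta)-\text{the complex number } \exp(2\pi i\theta).
\end{eqnarray*}
The gap of loneliness, and the gap with $s$ invisible runners for $0\leq s<n$, are
\begin{equation*}
\kappa(V)=\max_{t\in\mathbb{R}}\min_{v\in V}\|tv\|,\qquad
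\kappa_{s}(V)=\max_{S\subset V,\ |S|=s}\kappa(V\setminus S).
\end{equation*}
Thus $\kappa(V)=\kappa_{0}(V)\leq\kappa_{s}(V)\leq 1/2$, and
\begin{equation}
X(t,\delta)>s\ \text{ for all } t\quad\Longrightarrow\quad\kappa_{s}(V)\leq\delta. \label{eq:crowd}
\end{equation}
A $\rho$-approximation algorithm for $\kappa_{s}$ returns, in polynomial time, a number between $\kappa_{s}(V)/\rho$ and $\kappa_{s}(V)$. It need not return a time, so our lower bounds also apply to algorithms that do.

\section{\label{sec:hard}$\NP$-Hardness of Approximating the Gap}

\subsection{\label{sec:reduction}A reduction from \emph{Label Cover} to \emph{LRP}}

\begin{definition}
An instance of Label Cover consists of a bipartite multigraph with sides $U$ and $W$, in which all vertices of $U$ have the same positive degree, and a map $\pi_{e}:[L]\rightarrow[L]$ for each edge $e$. A labeling gives each vertex a label from $[L]$. It satisfies the edge $e=(u,w)$ if $\pi_{e}$ sends the label of $u$ to the label of $w$. The value of the instance is the largest fraction of edges that a labeling satisfies.
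\end{definition}

The only external result that we need, beyond elementary facts, follows from the PCP theorem \cite{ALMSS,AS} and parallel repetition \cite{Raz}: \emph{for every $\gamma>0$ there is a constant $L$ for which it is $\NP$-hard to distinguish instances of value $1$ from instances of value at most $\gamma$.} Duplicating a label does not change the value, so we may assume that
\begin{equation}
\pi_{e}(1)=\pi_{e}(2)\quad\text{for every edge } e. \label{eq:twin}
\end{equation}

Fix $0<\eps\leq 1/4$ and an even integer $K\geq 8/\eps$. Put $\lambda=\cos^{2}(\pi/(4K))<1$, and choose a positive integer $\ell$ such that
\begin{equation}
4K^{2}\lambda^{\ell}\leq 1/K. \label{eq:ell}
\end{equation}
We use Label Cover with $\gamma=1/(K\ell)$. Note that $\ell$ is fixed before $L$, and that $K$, $\ell$ and $L$ depend only on $\eps$.

Let $\Phi$ be an instance of Label Cover, and let $m=|U|$. Let $r$ be the least integer that satisfies
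\begin{equation}
r\geq 8K^{2}(16L+2),\qquad 2^{r}\geq m^{2/\eps},\qquad 2^{\eps r/2}\geq 2r^{2}, \label{eq:r}
\end{equation}
and define
\begin{equation*}
Q=2^{r},\qquad T=r^{2}Q,\qquad A=Q^{6},\qquad P=KA,\qquad n=mT.
\end{equation*}
All of these are bounded by a polynomial in $m$. Moreover, $Q\geq\max\{K,L,r^{2}\}$, $n^{\eps}>4$, and
\begin{equation}
n^{1-\eps}\leq\left(r^{2}Q^{1+\eps/2}\right)^{1-\eps}\leq r^{2}Q^{1-\eps/2}\leq Q/2. \label{eq:size}
\end{equation}

Next we define a distribution $\mu$ on $\mathbb{Z}^{L}$. The coordinates of a vector $g$ drawn from $\mu$ are
\begin{equation}
g_{a}=\frac{P}{2}+\alpha_{a}+P\beta_{a},\qquad a\in[L], \label{eq:g}
\end{equation}
where the variables $\alpha_{a}$ and $\beta_{a}$ are all independent, and each is the difference of two independent uniform elements of $\{0,\ldots,A-1\}$. Every $g$ in the support of $\mu$ satisfies
\begin{equation}
\left\|\frac{g_{a}}{P}-\frac{1}{2}\right\|\leq\frac{1}{K}\qquad\text{and}\qquad|g_{a}|\leq PA\leq Q^{13}. \label{eq:support}
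\end{equation}

The support is too large to be used in full. We replace it by a set $G$ of only $T$ of its vectors, subject to two conditions.

\begin{condition}
\label{cond:distinct}The numbers $|g_{1}-g_{2}|$, $g\in G$, are nonzero and pairwise distinct.
\end{condition}

\begin{condition}
\label{cond:sample}Let $x\in\mathbb{R}^{L}$ and $0<\delta\leq 1/2$, and put
\begin{equation*}
p=\Pr_{g\sim\mu}\left[\|\ip{g}{x}\|\leq\delta-3Q^{-2}\right].
\end{equation*}
If $p\geq 1/(2Q)$, then at least $(1-2/K)pT$ vectors $g\in G$ have $\|\ip{g}{x}\|\leq\delta$.
\end{condition}

\begin{lemma}
\label{lem:sample}A set $G$ of $T$ vectors from the support of $\mu$ that satisfies Conditions \ref{cond:distinct} and \ref{cond:sample} can be computed deterministically in time $Q^{O(L)}$.\footnote{The Appendix contains the proof.}
\end{lemma}

The instance of LRP is now built in three steps. For $x\in\mathbb{R}^{U\times[L]}$ we write $x_{u}\in\mathbb{R}^{L}$ for the block of coordinates that belongs to $u$.

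\begin{itemize}
\item The \emph{subspace}. Let $H$ be the space of all $x\in\mathbb{R}^{U\times[L]}$ such that
\begin{equation}
\sum_{a:\,\pi_{e}(a)=c}x_{u,a}=\sum_{a:\,\pi_{e'}(a)=c}x_{u',a} \label{eq:H}
\end{equation}
for every $c\in[L]$ and every two edges $e=(u,w)$ and $e'=(u',w)$ that meet in $W$. Gaussian elimination gives a basis $y^{1},\ldots,y^{d}$ of $H$ that consists of integer vectors of polynomial bit length.

\item The \emph{periods}. Let
\begin{equation*}
C=\max_{u\in U,\ g\in G}\ \sum_{j=1}^{d}\left|\ip{g}{y^{j}_{u}}\right|.
\end{equation*}
Let $D_{j}$ be the least power of the $j$-th prime that exceeds $KC$, and let $N=D_{1}\cdots D_{d}$.

\item The \emph{speeds}. Put $\sigma=\sum_{j}(N/D_{j})\,y^{j}\in H$. For $u\in U$ and $g\in G$ define
\begin{equation}
v_{u,g}=\ip{g}{\sigma_{u}}=\sum_{j=1}^{d}\ip{g}{y^{j}_{u}}\frac{N}{D_{j}}. \label{eq:speed}
\end{equation}
The instance is $V=\{|v_{u,g}|:u\in U,\ g\in G\}$.
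\end{itemize}

Each step takes polynomial time. Taking absolute values has no effect on the distance of a runner from the origin.

\subsection{Analysis of the gap}

At time $t$, the runners that belong to a vertex $u$ are at the positions $\ip{g}{t\sigma_{u}}$. Section \ref{sec:yes} shows that a perfect labeling sends all of them close to $1/2$. Section \ref{sec:vertex} shows that they crowd the origin unless the vector $t\sigma_{u}$ singles out a short list of labels. Section \ref{sec:no} shows that if $\Phi$ has small value, then few vertices have such a list at any one time.

\subsubsection{\label{sec:yes}The speeds of a satisfiable instance}

The first claim holds for every $\Phi$.

\begin{claim}
\label{claim:distinct}The numbers $|v_{u,g}|$ are nonzero and pairwise distinct. Hence $|V|=n$.
\end{claim}

\begin{proof}
Consider the linear forms $f_{u,g}(x)=\ip{g}{x_{u}}$ on $H$. By Eq.\ (\ref{eq:twin}), $H$ contains the vector with entry $1$ at $(u,1)$, entry $-1$ at $(u,2)$, and zeros elsewhere. On this vector $f_{u,g}$ equals $g_{1}-g_{2}$, while $f_{u',g'}$ vanishes for $u'\neq u$. By Condition \ref{cond:distinct}, every form $f_{u,g}$ is therefore nonzero, and so is every form $f_{u,g}\pm f_{u',g'}$ with $(u,g)\neq(u',g')$.

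Let $f$ be one of these nonzero forms, and choose $j$ with $f(y^{j})\neq 0$. Then $0<|f(y^{j})|\leq 2C<D_{j}$. Since $N/D_{j}$ is coprime to $D_{j}$,
\begin{equation*}
f(\sigma)\equiv f(y^{j})\,\frac{N}{D_{j}}\not\equiv 0\pmod{D_{j}}.
\end{equation*}
Thus $f(\sigma)\neq 0$, as required.
\end{proof}

\begin{theorem}
\label{thm:yes}If $\Phi$ has value $1$, then $\kappa(V)\geq 1/2-\eps$.
\end{theorem}

\begin{proof}
Take a labeling that satisfies all edges, and let $a(u)$ be the label of $u\in U$. Define $x^{\ast}_{u,a}=1/P$ for $a=a(u)$, and $x^{\ast}_{u,a}=0$ otherwise. Both sides of Eq.\ (\ref{eq:H}) equal $1/P$ when $c$ is the label of $w$, and both vanish otherwise. Hence $x^{\ast}\in H$, and $x^{\ast}=\sum_{j}\theta_{j}y^{j}$ for some real numbers $\theta_{j}$.

By the Chinese remainder theorem there is an integer $k$ with $\|k/D_{j}-\theta_{j}\|\leq 1/D_{j}$ for all $j$. Let $t=k/N$. The coefficients $\ip{g}{y^{j}_{u}}$ in Eq.\ (\ref{eq:speed}) are integers, so
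\begin{equation*}
\left\|tv_{u,g}-\ip{g}{x^{\ast}_{u}}\right\|\leq\sum_{j}\frac{|\ip{g}{y^{j}_{u}}|}{D_{j}}\leq\frac{1}{K}.
\end{equation*}
Now $\ip{g}{x^{\ast}_{u}}=g_{a(u)}/P$. Eq.\ (\ref{eq:support}) gives $\|tv_{u,g}\|\geq 1/2-2/K\geq 1/2-\eps$.
\end{proof}

\subsubsection{\label{sec:vertex}The runners of a single vertex}

\begin{definition}
Let $x\in\mathbb{R}^{L}$. An integer $q$ with $|q|\leq Q^{3}$ is resonant for $x$ if there is a vector $z\in\mathbb{Z}^{L}$ such that
\begin{equation}
|z_{a}|\leq Q^{2}\quad\text{and}\quad\left\|qx_{a}-\frac{z_{a}}{P}\right\|\leq\frac{Q^{-5}}{P}\qquad\text{for all } a\in[L]. \label{eq:res}
\end{equation}
This vector is unique, and we denote it by $z(q)$. We call a resonant $q$ odd or even according to the parity of $\sum_{a}z_{a}(q)$. The vector $x$ is decodable if it has an odd resonant $q$ for which $z(q)$ has at most $\ell$ nonzero entries.
\end{definition}

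The integer $q=0$ is always resonant, with $z(0)=0$, so an odd resonant $q$ is nonzero. The next claim shows that the ratio $z_{a}(q)/q$ does not depend on $q$. Its bounds leave room for sums of up to $L$ coordinates.

\begin{claim}
\label{claim:unique}Let $y\in\mathbb{R}$, and let $q,q',z,z'$ be integers of absolute value at most $Q^{3}$. If $\|qy-z/P\|$ and $\|q'y-z'/P\|$ are both at most $Q^{-4}/P$, then $q'z=qz'$.
\end{claim}

\begin{proof}
Multiplying the first expression by $q'$ and the second by $q$, and subtracting, we obtain
\begin{equation*}
\left\|\frac{q'z-qz'}{P}\right\|\leq\frac{2}{QP}<\frac{1}{P}.
\end{equation*}
So $P$ divides $q'z-qz'$. This integer has absolute value at most $2Q^{6}<P$, and hence it is zero.
\end{proof}

Define the normalized Fej\'{e}r kernel
\begin{equation*}
F(\theta)=\left|\frac{1}{A}\sum_{j=0}^{A-1}\chi(j\theta)\right|^{2}\in[0,1].
\end{equation*}
By Eq.\ (\ref{eq:g}), for every integer $q$ and every $x\in\mathbb{R}^{L}$,
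\begin{equation}
\Psi(q):=\mathbb{E}_{g\sim\mu}\,\chi(q\ip{g}{x})=\prod_{a=1}^{L}\chi\left(\frac{Pqx_{a}}{2}\right)F(qx_{a})\,F(Pqx_{a}). \label{eq:Psi}
\end{equation}

\begin{claim}
\label{claim:F}We have $F(\theta)\leq(2A\|\theta\|)^{-2}$ for $\theta\notin\mathbb{Z}$. In addition, $F(\theta)\leq\lambda$ whenever $\|\theta\|\geq 1/(2P)$.
\end{claim}

\begin{proof}
The first bound follows by summing the geometric series and using $|\sin\pi\theta|\geq 2\|\theta\|$. It gives $F(\theta)\leq 1/4\leq\lambda$ for $\|\theta\|\geq 1/A$. Since $A$ is even,
\begin{equation*}
\sum_{j<A}\chi(j\theta)=\left(1+\chi(A\theta/2)\right)\sum_{j<A/2}\chi(j\theta),
\end{equation*}
and so $F(\theta)\leq\cos^{2}(\pi A\|\theta\|/2)$. For $1/(2P)\leq\|\theta\|\leq 1/A$ the angle lies between $\pi/(4K)$ and $\pi/2$, which completes the proof.
\end{proof}

We now bound $\Psi(q)$ for the three kinds of $q$.

\begin{claim}
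\label{claim:nonres}If $|q|\leq Q^{3}$ and $q$ is not resonant for $x$, then $|\Psi(q)|\leq Q^{-2}$.
\end{claim}

\begin{proof}
Let $\theta_{a}\in[-1/2,1/2]$ be congruent to $qx_{a}$ modulo $1$. If $|\theta_{a}|\leq Q^{2}/P$ and $\|P\theta_{a}\|\leq Q^{-5}$, then the integer nearest to $P\theta_{a}$ satisfies Eq.\ (\ref{eq:res}). So one of these two inequalities fails for some $a$. By Claim \ref{claim:F}, failure of the first gives $F(qx_{a})\leq(K/(2Q^{2}))^{2}\leq Q^{-2}$, and failure of the second gives $F(Pqx_{a})\leq(2Q)^{-2}$. All other factors in Eq.\ (\ref{eq:Psi}) have absolute value at most $1$.
\end{proof}

\begin{claim}
\label{claim:even}If $q$ is resonant for $x$ and even, then $\mathrm{Re}\,\Psi(q)\geq 0$.
\end{claim}

\begin{proof}
Write $qx_{a}\equiv(z_{a}+\xi_{a})/P\pmod{1}$, where $z=z(q)$ and $|\xi_{a}|\leq Q^{-5}$. Since $P$ and $\sum_{a}z_{a}$ are even, the phases in Eq.\ (\ref{eq:Psi}) multiply to $\chi(\sum_{a}\xi_{a}/2)$. This number has positive real part, because $|\sum_{a}\xi_{a}|\leq Q^{-4}$. The remaining factors are nonnegative.
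\end{proof}

\begin{claim}
\label{claim:odd}If $x$ is not decodable, then the sum of $|\Psi(q)|$ over all odd resonant $q$ is at most $1/K$.
\end{claim}

\begin{proof}
We may assume that an odd resonant $q_{0}$ exists. Fix a label $b$ with $z_{b}(q_{0})\neq 0$. Claim \ref{claim:unique}, applied to $y=x_{b}$, shows that $z_{b}(q)=q\,z_{b}(q_{0})/q_{0}$ for every resonant $q$. As $q$ runs over the odd resonant integers, the values $z_{b}(q)$ are therefore distinct nonzero integers.

Let $q$ be odd and resonant. Eq.\ (\ref{eq:res}) gives $\|qx_{a}\|\geq|z_{a}(q)|/(2P)$ for every $a$. By Claim \ref{claim:F}, every $a$ with $z_{a}(q)\neq 0$ satisfies both
\begin{equation*}
F(qx_{a})\leq\frac{K^{2}}{z_{a}(q)^{2}}\qquad\text{and}\qquad F(qx_{a})\leq\lambda.
\end{equation*}
There are at least $\ell+1$ such labels, since $x$ is not decodable. We use the first bound for $b$ and the second for $\ell$ others, which gives $|\Psi(q)|\leq\lambda^{\ell}K^{2}/z_{b}(q)^{2}$. The sum over $q$ is then at most
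\begin{equation*}
\lambda^{\ell}K^{2}\sum_{z\neq 0}z^{-2}\leq 4K^{2}\lambda^{\ell}\leq 1/K,
\end{equation*}
by Eq.\ (\ref{eq:ell}).
\end{proof}

\begin{lemma}
\label{lem:mass}If $x$ is not decodable and $1/Q\leq\delta\leq 1/2$, then
\begin{equation*}
\Pr_{g\sim\mu}\left[\|\ip{g}{x}\|\leq\delta\right]\geq(1-3/K)\,\delta.
\end{equation*}
\end{lemma}

\begin{proof}
The function $\varphi(y)=\max\{0,1-\|y\|/\delta\}$ is at most the indicator of $\|y\|\leq\delta$. Its Fourier series is $\sum_{q}\varphi_{q}\chi(qy)$, with
\begin{equation*}
\varphi_{0}=\delta,\qquad\varphi_{q}=\delta\left(\frac{\sin\pi q\delta}{\pi q\delta}\right)^{2}\quad(q\neq 0).
\end{equation*}
Thus $0\leq\varphi_{q}\leq\delta$ and $\sum_{q}\varphi_{q}=1$. The probability in question is at least $\sum_{q}\varphi_{q}\,\mathrm{Re}\,\Psi(q)$, and we split this sum into four parts.

The terms with $|q|>Q^{3}$ have total absolute value at most $2/(\pi^{2}\delta Q^{3})\leq Q^{-2}$. The non-resonant terms with $|q|\leq Q^{3}$ have total absolute value at most $Q^{-2}$, by Claim \ref{claim:nonres}. The even resonant terms are nonnegative by Claim \ref{claim:even}, and among them $q=0$ contributes $\delta$. The odd resonant terms have total absolute value at most $\delta/K$, by Claim \ref{claim:odd}. So the sum is at least $\delta-2Q^{-2}-\delta/K$. The lemma follows because $Q^{-2}\leq\delta/K$.
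\end{proof}

\begin{theorem}
\label{thm:vertex}If $x$ is not decodable and $2/Q\leq\delta\leq 1/2$, then at least $(1-7/K)\delta T$ vectors $g\in G$ satisfy $\|\ip{g}{x}\|\leq\delta$.
\end{theorem}

\begin{proof}
Put $\delta'=\delta-3Q^{-2}$. Then $\delta'\geq(1-2/K)\delta\geq 1/Q$. By Lemma \ref{lem:mass}, the probability $p$ in Condition \ref{cond:sample} satisfies $p\geq(1-3/K)\delta'\geq 1/(2Q)$. The condition then supplies at least
\begin{equation*}
(1-2/K)(1-3/K)(1-2/K)\,\delta T\geq(1-7/K)\,\delta T
\end{equation*}
vectors.
\end{proof}

\subsubsection{\label{sec:no}Proof that approximating the gap decides $\Phi$}

\begin{claim}
\label{claim:decode}If $\Phi$ has value at most $\gamma$ and $x\in H$, then $x_{u}$ is decodable for at most $m/K$ vertices $u\in U$.
\end{claim}

\begin{proof}
Let $U'$ be the set of vertices $u$ for which $x_{u}$ is decodable. For each $u\in U'$ fix an odd resonant $q_{u}$ whose vector $z^{u}$ has at most $\ell$ nonzero entries. For an edge $e=(u,w)$ with $u\in U'$ and for $c\in[L]$, define
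\begin{equation*}
Y(e,c)=\sum_{a:\,\pi_{e}(a)=c}x_{u,a},\qquad Z(e,c)=\sum_{a:\,\pi_{e}(a)=c}z^{u}_{a}.
\end{equation*}
Adding up Eq.\ (\ref{eq:res}) and using $L\leq Q$, we get
\begin{equation}
|Z(e,c)|\leq Q^{3},\qquad\left\|q_{u}Y(e,c)-\frac{Z(e,c)}{P}\right\|\leq\frac{Q^{-4}}{P}. \label{eq:YZ}
\end{equation}

Suppose that $w\in W$ has a neighbor in $U'$, and fix an edge $e_{0}=(u_{0},w)$ with $u_{0}\in U'$. The sum $\sum_{c}Z(e_{0},c)$ is odd, so $Z(e_{0},c)\neq 0$ for some $c$. Give $w$ this label $c$.

Now let $e=(u,w)$ be any edge at $w$ with $u\in U'$. By Eq.\ (\ref{eq:H}), $Y(e,c)=Y(e_{0},c)$. Eq.\ (\ref{eq:YZ}) and Claim \ref{claim:unique} then give
\begin{equation*}
q_{u_{0}}Z(e,c)=q_{u}Z(e_{0},c)\neq 0.
\end{equation*}
Hence some label $a$ has $z^{u}_{a}\neq 0$ and $\pi_{e}(a)=c$.

Give each $u\in U'$ a uniformly random label from the support of $z^{u}$, and label all remaining vertices arbitrarily. Each edge that meets $U'$ is satisfied with probability at least $1/\ell$. These edges form a fraction $|U'|/m$ of all edges, because the degrees in $U$ are equal. Thus $|U'|/(m\ell)\leq\gamma=1/(K\ell)$.
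\end{proof}

\begin{theorem}
\label{thm:no}If $\Phi$ has value at most $\gamma$, then $X(t,\delta)\geq(1-\eps)\delta n$ for every $t\in\mathbb{R}$ and every $\delta\in[n^{-1+\eps},1/2]$.
\end{theorem}

\begin{proof}
Let $x=t\sigma\in H$, so that $tv_{u,g}=\ip{g}{x_{u}}$. Eq.\ (\ref{eq:size}) gives $\delta\geq 2/Q$. By Claim \ref{claim:decode}, at least $(1-1/K)m$ of the blocks $x_{u}$ are not decodable. By Theorem \ref{thm:vertex}, each such block puts at least $(1-7/K)\delta T$ runners within $\delta$ of the origin. All these runners are distinct by Claim \ref{claim:distinct}. Therefore $X(t,\delta)\geq(1-8/K)\delta mT\geq(1-\eps)\delta n$.
\end{proof}

By Eq.\ (\ref{eq:crowd}) with $s=0$, Theorem \ref{thm:no} implies $\kappa(V)\leq n^{-1+\eps}$. The ratio between the bound of Theorem \ref{thm:yes} and this one is $(1/2-\eps)n^{1-\eps}$, which exceeds $n^{1-2\eps}$ because $n^{\eps}>4$. Since $\eps$ can be taken arbitrarily small, we have proved the main result.

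\begin{conclusion}
\label{con:main}For every $0<\eps\leq 1/4$ it is $\NP$-hard to distinguish sets of $n$ speeds with $\kappa(V)\geq 1/2-\eps$ from sets with $X(t,\delta)\geq(1-\eps)\delta n$ for all $t$ and all $\delta\in[n^{-1+\eps},1/2]$. The latter sets have $\kappa(V)\leq n^{-1+\eps}$. Unless $\mathcal{P}=\NP$, LRP has no $n^{1-\eps}$-approximation algorithm for any fixed $\eps>0$.
\end{conclusion}

\section{\label{sec:invisible}Approximability of the Lonely Runner Problem with invisible runners}

The bound $\kappa_{s}(V)\geq(s+1)/(2n)$ of \cite{W68,CG08} can be achieved efficiently by the method of conditional expectations. We include the short argument because it supplies the matching upper bound.

\begin{lemma}
\label{lem:alg}Given $V$ and $0\leq s<n$, one can find in deterministic polynomial time a rational $t$ such that at most $s$ speeds $v\in V$ have $\|tv\|<(s+1)/(2n)$.
\end{lemma}

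\begin{proof}
If $s=n-1$, take $t=1/(2v)$ for any $v\in V$. Otherwise put $\delta=(s+1)/(2n)$, and let $B(t)$ be the number of speeds with $\|tv\|<\delta$. The average of $B$ over $[0,1]$ is $2\delta n=s+1$.

Cut $[0,1]$ into $M=2n\prod_{v\in V}v$ equal cells. The function $B$ is constant inside each cell, and it equals $n>s+1$ inside the first. So its average over the other $M-1$ cells is less than $s+1$. Split this range of cells into two nearly equal ranges, keep one whose average is less than $s+1$, and repeat. After $O(\log M)$ rounds one cell remains, and its midpoint has $B(t)\leq s$.

The averages can be computed exactly. Writing $\{\cdot\}$ for the fractional part, the contribution of $v$ to $\int_{0}^{\tau}B$ is
\begin{equation*}
\frac{1}{v}\Big(2\delta\lfloor v\tau\rfloor+\min(\{v\tau\},\delta)+\max(0,\{v\tau\}-1+\delta)\Big).
\end{equation*}
Hence each round takes polynomial time.
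\end{proof}

Since $\kappa_{s}(V)\leq 1/2$, this is an $n/(s+1)$-approximation algorithm. For $s=0$ it shows that the exponent in Conclusion \ref{con:main} is best possible. For large $s$ the two bounds agree up to a constant factor.

\begin{theorem}
\label{thm:invisible}Fix $0<\eps<1/4$, and let $s=s(n)$ be a polynomial-time computable integer function with $n^{\eps}\leq s<n$ for all large $n$. Unless $\mathcal{P}=\NP$, there is no approximation algorithm for $\kappa_{s}$ with ratio $(1/2-2\eps)\,n/(s+1)$.
\end{theorem}

\begin{proof}
We use the instance of Section \ref{sec:reduction}, where we may assume that $n$ is large. If $\Phi$ has value $1$, then $\kappa_{s}(V)\geq\kappa(V)\geq 1/2-\eps$.

Suppose that $\Phi$ has value at most $\gamma$, and put $\delta=(s+1)/((1-\eps)n)\geq n^{-1+\eps}$. If $\delta\leq 1/2$, then Theorem \ref{thm:no} gives $X(t,\delta)\geq s+1$ for all $t$, so $\kappa_{s}(V)\leq\delta$ by Eq.\ (\ref{eq:crowd}). If $\delta>1/2$, the same bound is trivial. The ratio between the two cases is at least
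\begin{equation*}
\left(\frac{1}{2}-\eps\right)(1-\eps)\frac{n}{s+1}>\left(\frac{1}{2}-2\eps\right)\frac{n}{s+1},
\end{equation*}
so the algorithm would distinguish them.
\end{proof}

\section{\label{sec:summary}Summary}

Assuming $\mathcal{P}\neq\NP$, the gap of loneliness can be approximated within $n$ and within no smaller power of $n$. The hardness persists under the promise that the runners can be brought almost exactly opposite the origin. With $s\geq n^{\eps}$ invisible runners, the best ratio lies between $(1/2-2\eps)\,n/(s+1)$ and $n/(s+1)$.

We do not know whether the classical problem has a ratio $o(n)$, or whether the remaining factor of $2$ for invisible runners can be removed. Our results neither use nor decide the lonely runner conjecture.

\section*{Appendix: Proof of Lemma \ref{lem:sample}}

\begin{proof}
We first reduce Condition \ref{cond:sample} to polynomially many requirements, and then meet them greedily.

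A \emph{test} is a pair $\tau=(x',j)$ with $x'\in Q^{-16}\{0,\ldots,Q^{16}-1\}^{L}$ and $j\in[Q^{2}]$. A vector $g$ \emph{hits} $\tau$ if $\|\ip{g}{x'}\|\leq jQ^{-2}$. Let $p_{\tau}$ be the probability of this event under $\mu$. We keep only the tests with $p_{\tau}\geq 1/(2Q)$. There are at most $Q^{16L+2}$ of them.

It is enough that each kept test be hit by at least $(1-2/K)p_{\tau}T$ members of $G$. To see this, let $x$, $\delta$ and $p\geq 1/(2Q)$ be as in Condition \ref{cond:sample}. Choose a grid point $x'$ with $\|x_{a}-x'_{a}\|\leq Q^{-16}$ for all $a$, and let $j=\lfloor\delta Q^{2}\rfloor-1$. Here $j\geq 1$, since $p>0$ forces $\delta\geq 3Q^{-2}$. By Eq.\ (\ref{eq:support}), every $g$ in the support of $\mu$ satisfies
\begin{equation*}
\|\ip{g}{x}-\ip{g}{x'}\|\leq LQ^{-3}\leq Q^{-2}.
\end{equation*}
Consequently, for $\tau=(x',j)$,
\begin{equation*}
\|\ip{g}{x}\|\leq\delta-3Q^{-2}\ \Longrightarrow\ g\text{ hits }\tau\ \Longrightarrow\ \|\ip{g}{x}\|\leq\delta.
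\end{equation*}
The first implication shows that $p_{\tau}\geq p$, so $\tau$ is kept. The second then gives Condition \ref{cond:sample}.

We choose the members of $G$ one at a time. Call a vector in the support of $\mu$ \emph{available} if adding it preserves Condition \ref{cond:distinct}. At each step fewer than $2T$ values of $g_{1}-g_{2}$ are forbidden. The integer $g_{1}$ determines $\alpha_{1}$ and $\beta_{1}$, so each of its values has probability at most $A^{-2}$. As $g_{1}$ and $g_{2}$ are independent and $T\leq Q^{2}$, the unavailable vectors have total probability at most $2TA^{-2}\leq 1/(2KQ)$. Put $\eta=1/K$. A vector drawn from $\mu$, conditioned on being available, thus hits each kept test $\tau$ with probability at least
\begin{equation*}
\widetilde{p}_{\tau}=(1-\eta)p_{\tau}\geq 1/(4Q).
\end{equation*}

Let $k_{\tau}=\lfloor(1-\eta)\widetilde{p}_{\tau}T\rfloor$, and let $h_{\tau}(i)$ be the number of hits of $\tau$ among the first $i$ chosen vectors. Define
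\begin{equation*}
\Theta_{i}=\sum_{\tau\text{ kept}}(1-\eta)^{h_{\tau}(i)-k_{\tau}}\,(1-\eta\widetilde{p}_{\tau})^{T-i}.
\end{equation*}
Since $(1-\eta)\ln(1-\eta)\geq-\eta+\eta^{2}/2$, each term of $\Theta_{0}$ is at most
\begin{equation*}
\exp\left(-\eta^{2}\widetilde{p}_{\tau}T/2\right)\leq\exp\left(-r^{2}/(8K^{2})\right)\leq\exp\left(-r(16L+2)\right),
\end{equation*}
where the last step uses Eq.\ (\ref{eq:r}). There are at most $2^{r(16L+2)}$ terms, so $\Theta_{0}<1$.

If the next vector is drawn from the conditioned distribution, the expected value of $\Theta_{i+1}$ is at most $\Theta_{i}$. Hence some available vector gives $\Theta_{i+1}\leq\Theta_{i}$, and we find one by trying them all. At the end $\Theta_{T}<1$, so every kept test has $h_{\tau}(T)\geq k_{\tau}+1$. This gives
\begin{equation*}
h_{\tau}(T)>(1-\eta)^{2}p_{\tau}T\geq(1-2/K)\,p_{\tau}T,
\end{equation*}
as required.

The support of $\mu$ and the set of tests both have size $Q^{O(L)}$. All quantities involved are rational numbers of bit length $Q^{O(L)}$, so the procedure runs in time $Q^{O(L)}$.
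\end{proof}

\end{document}
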